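\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wt}{\mathbf{W}_2}
\newcommand{\dW}{d_{\rm Wass}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\medskip\underline{\it Step #1}: {\it #2}.}
\newcommand{\fact}[1]{\medskip{\bf\small Fact #1.}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}

\begin{document}

\title[Gaussian correlated Wishart matrices by coupling]
{An elementary coupling argument for large Gaussian correlated Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nourdin and Zheng used the Malliavin--Stein method to bound the Wasserstein
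distance between a Wishart matrix built from independent stationary Gaussian
rows and the Gaussian matrix with the same covariance. We give an elementary
proof of their theorem, with the constant $192$ replaced by $4$ and for the
stronger quadratic Wasserstein distance. We take an arbitrary coupling of the
two matrices, refresh both with a small amount of common noise, and compute the
new error by Pythagoras' theorem. The bound follows because the optimal error
cannot decrease. We also give a short proof of their Rosenblatt approximation.
Finally, the coupling argument extends to correlated rows, where it replaces
their conditions $d\gg n^{10}$, $n^9$ and $n^8$ by $d\gg n^3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Take an $n\times d$ matrix $\mathcal X$ of independent standard Gaussian
variables. For fixed $n$, the central limit theorem says that the normalized
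Wishart matrix
\begin{equation}\label{W}
\mathcal W_{n,d}=\sqrt d\,\Big(\frac1d\,\mathcal X\mathcal X^T-I_n\Big)
\end{equation}
converges in law, as $d\to\infty$, to a \emph{GOE matrix}. By this we mean a
symmetric matrix whose entries on and above the diagonal are independent, with
law $N(0,2)$ on the diagonal and $N(0,1)$ above it. It was found in
\cite{BDER,JL} that the approximation remains valid for growing $n$ as long as
$n^3/d\to0$. Nourdin and Zheng \cite{NZ} then obtained a quantitative version
that allows correlation within each row of $\mathcal X$. The purpose of this
note is to prove their theorem using only linear algebra and second moments of
Gaussian matrices.

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the
Hilbert--Schmidt norm and inner product. For two random matrices, set
\[
\dW(Y,Y')=\sup_{g\ 1\text{-Lipschitz}}\big(\E g(Y)-\E g(Y')\big),
\qquad
\Wt(Y,Y')=\inf\big(\E\|Y-Y'\|^2\big)^{1/2},
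\]
the infimum being over all couplings of their laws. Since
$\E g(Y)-\E g(Y')\le\E\|Y-Y'\|$ in every coupling, we have $\dW\le\Wt$.

The framework is that of \cite{NZ}. Let $s:\Z\to\R$ be a correlation function,
with $s(0)=1$, and let $\mathcal X=(X_{ij})$ now be a centered Gaussian
$n\times d$ matrix with
\begin{equation}\label{cov}
\E[X_{ij}X_{i'j'}]=\mathbf 1_{\{i=i'\}}\,s(j-j').
\end{equation}
We keep the definition \eqref{W} and abbreviate
\[
\sigma^2=\sum_{|k|\le d}\Big(1-\frac{|k|}d\Big)s(k)^2\ \ge1,
\qquad
\kappa=\frac1d\Big(\sum_{|k|\le d}|s(k)|^{4/3}\Big)^3 .
\]

\begin{thm}[Gaussian approximation]\label{main}
Let $\mathcal G_{n,d}$ be the centered Gaussian symmetric matrix with the same
covariance as $\mathcal W_{n,d}$. For all $n,d\ge1$,
\begin{equation}\label{b1}
\Wt(\mathcal W_{n,d},\mathcal G_{n,d})
\le\sqrt{\frac{2n^2(n+1)\,\kappa}{\sigma^2}}
\le\sqrt{\frac{4n^3\kappa}{\sigma^2}}\,.
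\end{equation}
If $s\in\ell^2(\Z)$ and $\mathcal Z^{(s)}_n$ denotes $\|s\|_{\ell^2}$ times a
GOE matrix, then also
\begin{equation}\label{b2}
\Wt(\mathcal G_{n,d},\mathcal Z^{(s)}_n)
\le\frac{\sqrt{n(n+1)}}{\|s\|_{\ell^2}}
\Big(\sum_{|k|>d}s(k)^2+\frac1d\sum_{|k|\le d}|k|\,s(k)^2\Big).
\end{equation}
\end{thm}

This contains the main theorem of \cite{NZ}, Theorem 1.2 there, which has $\dW$
in place of $\Wt$, the constant $192$ in place of $4$ in \eqref{b1}, and an
extra factor $2$ in \eqref{b2}.

\begin{obs}
(i) \emph{Earlier proofs.} In \cite{NZ} the entries of $\mathcal W_{n,d}$ are
written as double Wiener--It\^o integrals, and estimates of their contractions
are fed into the multivariate Malliavin--Stein bound of \cite{NPR}. Mikulincer
\cite{Mik} obtains $\Wt$ bounds for Wishart matrices and tensors, weighted ones
included, by constructing a Stein kernel and applying the transport inequality
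of Ledoux, Nourdin and Peccati \cite[Proposition 3.1]{LNP}. That inequality and
the computations of \cite{NZ} already give \eqref{b1} up to a constant, so our
contribution to Theorem \ref{main} is its proof. Other forms of Stein's method
are used in \cite{FK} for independent entries and in \cite{GO} for independent
columns. For the matrix with its diagonal deleted, there are bounds in relative
entropy \cite{EM} and in total variation \cite{BBH}.

(ii) \emph{Borrowed ideas.} The perturbation
$U\mapsto\sqrt{1-t}\,U+\sqrt t\,V$ used below is the one in Mehler's formula.
In \cite{NZ17}, following \cite{CM}, it serves with $t\to0$ as an input to
Stein's method. Driving two objects by the same noise and comparing the square
roots of their covariances is the idea behind the martingale coupling of Eldan,
Mikulincer and Zhai \cite[Section 2.1]{EMZ}, the closest relative of our
argument that we know of. Bounding a distance by a fraction of itself plus an
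error is familiar from the contraction method \cite{Ros} and from perturbation
theory for Markov chains \cite{RS}. To our knowledge, these ideas have not been
combined as they are here.
\end{obs}

The second result of \cite{NZ}, Theorem 1.6 there, concerns the fractional noise
\[
s_H(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big),
\qquad H\in(3/4,1).
\]
The limit is then the Rosenblatt--Wishart matrix $\mathcal R^{(H)}_n$, whose
definition is recalled in Section \ref{sec:ros}.

\begin{thm}[Rosenblatt approximation]\label{ros}
If $s=s_H$ with $H\in(3/4,1)$, there is a constant $c_H$ such that, for all
$n,d\ge1$,
\[
\Wt\big(d^{3/2-2H}\,\mathcal W_{n,d},\,\mathcal R^{(H)}_n\big)
\le c_H\,n\,d^{(3-4H)/2}.
\]
\end{thm}

Here we keep the coupling of \cite{NZ}, but the rate, which is quoted there from
\cite{BN}, is derived from the parallelogram identity.

Section \ref{sec:gauss} contains the whole proof of Theorem \ref{main}, and
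Section \ref{sec:ros} that of Theorem \ref{ros}. Section \ref{sec:further}
removes the independence of the rows. Section \ref{sec:concl} compares the
proofs and raises two questions.

\section{Gaussian approximation}\label{sec:gauss}

\subsection{Preparation of the proof of Theorem \ref{main}}

Call a random matrix \emph{standard} if its entries are independent $N(0,1)$
variables. Below, $U$ is a standard $n\times d$ matrix and $Z$ is an
$n\times n$ GOE matrix. For a symmetric $d\times d$ matrix $A$, put
\[
Q_A(U)=UAU^T-(\tr A)\,I_n .
\]
We need two routine facts.

\fact1 \emph{The matrix $Q_A(U)$ is centered and has the same covariance as
$\|A\|Z$. In particular, $\E\|Q_A(U)\|^2=n(n+1)\|A\|^2$.}

Indeed, diagonalizing $A$ gives $Q_A(U)=\sum_k\lambda_k(g_kg_k^T-I_n)$, where
the $g_k$ are independent $N(0,I_n)$ vectors and $\sum_k\lambda_k^2=\|A\|^2$.
The entries of $g_kg_k^T-I_n$ on and above the diagonal are centered and
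uncorrelated, with variances $2$ and $1$ respectively.

\fact2 \emph{Let $M$ be a fixed $n\times d$ matrix and $P=(MM^T)^{1/2}$. Let $V$
and $V'$ be independent standard matrices of sizes $n\times d$ and $n\times n$.
Then $MV^T=PN$ for a standard $n\times n$ matrix $N$ that is linear in $(V,V')$
and measurable in $M$.}

If $P$ is invertible, take $N=P^{-1}MV^T$. In general, take
$N=P^+MV^T+(I_n-\Pi)V'$, where $P^+$ is the pseudo-inverse and $\Pi=PP^+$ is the
orthogonal projection onto the common range of $P$ and $M$. Then $PN=MV^T$, and
the columns of $N$ are independent centered Gaussian vectors with covariance
$\Pi+(I_n-\Pi)=I_n$.

\subsection{Proof of Theorem \ref{main}}

Let $\Sigma=(s(k-\ell))_{1\le k,\ell\le d}$ and $A=\Sigma/\sqrt d$, so that
$\tr A=\sqrt d$ and $\|A\|=\sigma$. Since $\mathcal X$ has the law of
$U\Sigma^{1/2}$, the matrix $\mathcal W_{n,d}$ has the law of $Q_A(U)$. By
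Fact 1, $\mathcal G_{n,d}$ has the law of $\sigma Z$. Hence
$\Wt(\mathcal W_{n,d},\mathcal G_{n,d})^2$ is at most the finite number
\[
\delta=\inf\E\|Q_A(U)-\sigma Z\|^2,
\]
where the infimum is over all couplings $(U,Z)$ of a standard matrix and a GOE
matrix.

\step1{refreshing a coupling}
Take any such coupling, and take $(V,V')$ as in Fact 2, independent of $(U,Z)$.
Applying Fact 2 conditionally on $(U,Z)$, with $M=UA$, we get
\[
UAV^T=PN,\qquad P=(UA^2U^T)^{1/2}.
\]
The conditional law of $N$ is always standard, so $N$ is independent of $(U,Z)$.
For $t\in(0,1)$, define
\[
U_t=\sqrt{1-t}\;U+\sqrt t\;V,\qquad
Z_t=(1-t)\,Z+\sqrt{2t-t^2}\;\frac{N+N^T}{\sqrt2}.
\]
Then $U_t$ is standard. Moreover $Z_t$ is a GOE matrix, because
$(N+N^T)/\sqrt2$ is a GOE matrix independent of $Z$ and $(1-t)^2+(2t-t^2)=1$.
Thus $(U_t,Z_t)$ is again a competitor in the definition of $\delta$.

\step2{applying Pythagoras' theorem}
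Put $D_t=\sqrt{1-t}\,P-\sqrt{1-t/2}\;\sigma I_n$. Expanding $U_tAU_t^T$ gives
\begin{equation}\label{key}
Q_A(U_t)-\sigma Z_t
=(1-t)\big(Q_A(U)-\sigma Z\big)+\sqrt t\,\big(D_tN+N^TD_t\big)+t\,Q_A(V).
\end{equation}
Fix $(U,Z)$ and view the three terms on the right as functions of $(V,V')$. The
first is constant, the second is odd, and the third is even with mean zero. They
are therefore orthogonal in $L^2$. By independence of $N$ and $D_t$,
\begin{equation}\label{mid}
\E\|D_tN+N^TD_t\|^2\le4\,\E\|D_tN\|^2=4n\,\E\|D_t\|^2 .
\end{equation}
Consequently,
\[
\delta\le(1-t)^2\,\E\|Q_A(U)-\sigma Z\|^2+4nt\,\E\|D_t\|^2+t^2\,\E\|Q_A(V)\|^2 .
\]
As $D_t$ is a function of $U$ alone, the last two terms do not depend on the
coupling we started from. Taking the infimum over that coupling, subtracting
$(1-t)^2\delta$ and dividing by $t$, we obtain
$(2-t)\delta\le4n\,\E\|D_t\|^2+t\,\E\|Q_A(V)\|^2$. Letting $t\to0$ yields
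\begin{equation}\label{delta}
\delta\le2n\,\E\|P-\sigma I_n\|^2 .
\end{equation}

\step3{proving \eqref{b1}}
Each eigenvalue $p\ge0$ of $P$ satisfies $|p-\sigma|\le|p^2-\sigma^2|/\sigma$.
Furthermore, $P^2-\sigma^2I_n=Q_{A^2}(U)$. So \eqref{delta} and Fact 1 give
\begin{equation}\label{trace}
\delta\le\frac{2n}{\sigma^2}\,\E\|Q_{A^2}(U)\|^2
=\frac{2n^2(n+1)}{\sigma^2}\,\|A^2\|^2 .
\end{equation}
It remains to see that $\|A^2\|^2\le\kappa$, which is the same convolution
estimate as in \cite{NZ}. Let $a(k)=|s(k)|\mathbf 1_{\{|k|\le d\}}$. Then
$|(\Sigma^2)_{k\ell}|\le(a*a)(k-\ell)$, and each value of $k-\ell$ occurs at most
$d$ times. By Young's inequality\footnote{For completeness: with $b=a^{4/3}$,
two applications of the Cauchy--Schwarz inequality give
$(a*a)(m)^2\le(b*b)(m)\sum_k\sqrt{b(k)b(m-k)}\le(b*b)(m)\,\|b\|_{\ell^1}$. Now
sum over $m$.},
\[
\|A^2\|^2=\frac{\|\Sigma^2\|^2}{d^2}\le\frac1d\,\|a*a\|_{\ell^2}^2
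\le\frac1d\,\|a\|_{\ell^{4/3}}^4=\kappa .
\]

\step4{proving \eqref{b2}}
Realize the two matrices as $\sigma Z$ and $\|s\|_{\ell^2}Z$ with the same $Z$.
Since $\E\|Z\|^2=n(n+1)$ and $\sigma\le\|s\|_{\ell^2}$,
\[
\Wt(\mathcal G_{n,d},\mathcal Z^{(s)}_n)
\le\sqrt{n(n+1)}\,\big(\|s\|_{\ell^2}-\sigma\big)
\le\sqrt{n(n+1)}\;\frac{\|s\|_{\ell^2}^2-\sigma^2}{\|s\|_{\ell^2}} .
\]
By the definition of $\sigma^2$, this is \eqref{b2}.\qed

\section{Rosenblatt approximation}\label{sec:ros}

\subsection{Rosenblatt--Wishart matrix}

We recall the construction of \cite[Section 3]{NZ}. Let $B$ be a column vector
of $n$ independent fractional Brownian motions of index $H\in(3/4,1)$. For a
random vector $x$, write $[x]=xx^T-\E[xx^T]$, and set
\[
S_d=d\sum_{p=0}^{d-1}\big[B_{(p+1)/d}-B_{p/d}\big].
\]
By self-similarity, $S_d$ has the law of $d^{3/2-2H}\mathcal W_{n,d}$. The matrix
$\mathcal R^{(H)}_n$ is defined as the $L^2$-limit of $S_d$.

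Here is why the limit exists. If $(x_i,y_i)_{i\le n}$ are i.i.d.\ centered
Gaussian pairs, Wick's formula gives
\begin{equation}\label{wick}
\E\big\langle[x],[y]\big\rangle=n(n+1)\,(\E x_1y_1)^2 .
\end{equation}
The increments of a coordinate of $B$ over two intervals $I,J$ have covariance
$\int_{I\times J}K$, where $K(u,v)=H(2H-1)|u-v|^{2H-2}$ belongs to
$L^2([0,1]^2)$. Hence $\E\langle S_d,S_{d'}\rangle=n(n+1)\|K_{d,d'}\|_{L^2}^2$,
where $K_{d,d'}$ is obtained by averaging $K$ over the cells of the $d\times d'$
grid. As $K_{d,d'}\to K$ in $L^2$ when $d,d'\to\infty$, the sequence $(S_d)$ is
Cauchy.

\subsection{Proof of Theorem \ref{ros}}

Let $x_p$ and $y_p$ be the increments of $B$ over the two halves of
$[p/d,(p+1)/d]$. The parallelogram identity $2[x]+2[y]-[x+y]=[x-y]$ shows that
\[
S_{2d}-S_d=d\sum_{p=0}^{d-1}[x_p-y_p].
\]
We now use the well-known fast decorrelation of second-order increments (see
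\cite{IL}). Corresponding coordinates of $x_p-y_p$ and $x_q-y_q$ have covariance
$(2d)^{-2H}\rho(p-q)$, where
\[
\rho(k)=2s_H(2k)-s_H(2k+1)-s_H(2k-1).
\]
This is the fourth central difference of $-\frac12|\cdot|^{2H}$ at $2k$, so
$\rho(k)=O(|k|^{2H-4})$ and $\rho\in\ell^2(\Z)$. By \eqref{wick},
\[
\E\|S_{2d}-S_d\|^2=n(n+1)\,d^2(2d)^{-4H}\sum_{p,q=0}^{d-1}\rho(p-q)^2
\le n^2\,\|\rho\|_{\ell^2}^2\,d^{3-4H}.
\]
Summing along $d,2d,4d,\dots$, we conclude that
\[
\big(\E\|\mathcal R^{(H)}_n-S_d\|^2\big)^{1/2}
\le n\,\|\rho\|_{\ell^2}\sum_{j\ge0}(2^jd)^{(3-4H)/2}
=c_H\,n\,d^{(3-4H)/2},
\]
the series being convergent because $H>3/4$.\qed

\section{Further results: overall correlation}\label{sec:further}

Let $C$ be any $n\times n$ covariance matrix, possibly singular, and replace
\eqref{cov} by
\[
\E[X_{ij}X_{i'j'}]=C_{ii'}\,s(j-j').
\]
Set $\widetilde{\mathcal W}_{n,d}=\sqrt d\,(d^{-1}\mathcal X\mathcal X^T-C)$, and
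let $\widetilde{\mathcal G}_{n,d}$ be the centered Gaussian matrix with the same
covariance.

\begin{thm}\label{overall}
For all $n,d\ge1$,
\[
\Wt\big(\widetilde{\mathcal W}_{n,d},\widetilde{\mathcal G}_{n,d}\big)
\le(\tr C)\sqrt{\frac{2(n+1)\,\kappa}{\sigma^2}}\,.
\]
In particular, the bound \eqref{b1} holds for every correlation matrix $C$.
\end{thm}

\begin{proof}
With $L=C^{1/2}$, the two matrices have the laws of $LQ_A(U)L$ and $\sigma LZL$.
Put $\delta_L=\inf\E\|L(Q_A(U)-\sigma Z)L\|^2$. Step 1 is unchanged. In Step 2,
multiply \eqref{key} by $L$ on both sides. The three terms stay orthogonal for
the same reason as before, and \eqref{mid} becomes
\[
\E\|L(D_tN+N^TD_t)L\|^2\le4\,\E\|LD_tNL\|^2=4(\tr C)\,\E\|LD_t\|^2 .
\]
So \eqref{delta} becomes $\delta_L\le2(\tr C)\,\E\|L(P-\sigma I_n)\|^2$. Next,
$P-\sigma I_n=Q_{A^2}(U)(P+\sigma I_n)^{-1}$, and the last factor has operator
norm at most $1/\sigma$. Using Fact 1 and $\E[Z^2]=(n+1)I_n$, we get
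\[
\E\|L(P-\sigma I_n)\|^2\le\frac{\E\|LQ_{A^2}(U)\|^2}{\sigma^2}
=\frac{\|A^2\|^2}{\sigma^2}\,\E\|LZ\|^2
\le\frac{\kappa}{\sigma^2}\,(n+1)\tr C.\qedhere
\]
\end{proof}

\begin{obs}
Take $C_{ii'}=r(i-i')$ with $r(0)=1$, and $s\in\ell^{4/3}(\Z)$. In
\cite[Corollary 4.5]{NZ}, the Wasserstein distance is shown to vanish when
$d\gg n^{10}$; the exponent drops to $9$ if $r\in\ell^2(\Z)$ and to $8$ if
$r\in\ell^1(\Z)$. By Theorem \ref{overall}, $d\gg n^3$ suffices for every $r$.
\end{obs}

\section{Conclusion and open problems}\label{sec:concl}

The Stein-type proofs of \eqref{b1} have two layers. The first is a general
analytic theorem that turns an integration by parts formula into a bound on a
distance. It rests on regularity estimates for the Stein equation \cite{NPR},
or on the evolution of $\Wt$ and of the Fisher information along the
Ornstein--Uhlenbeck flow \cite{LNP}. The second is the estimation of a kernel
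indexed by pairs of matrix entries. In \cite{NZ} this takes the product formula,
bounds on contractions, a passage from matrices to vectors, and a count of
overlapping index pairs.

In Section \ref{sec:gauss}, the identity \eqref{key} replaces the first layer,
and no test function, density or stochastic integral appears. The second layer
shrinks to Fact 1 applied to $A^2$, because the conditional covariance $P^2$ is
itself an $n\times n$ Wishart-type matrix. This also explains the exponent $3$:
the matrix $P^2-\sigma^2I_n$ has $n^2$ entries, and multiplication by $N$ costs
one more factor $n$.

We end with two questions.

\medskip

\underline{\bf Q.1}: The bound \eqref{trace} involves $\tr A^4$, while the total
variation threshold found in \cite{BBH}, with the diagonal deleted, is governed
by $(\tr A^3)^2$. What is the exact order of $\Wt(Q_A(U),\|A\|Z)$ for general
$A$, and can a coupling argument reach it?

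\medskip

\underline{\bf Q.2}: Step 1 relies on the entries of $\mathcal X$ being
Gaussian. Is there an equally short coupling proof for the non-Gaussian models
of \cite{FK,Mik}?

\end{document}
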